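\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Tilt}{\operatorname{T}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
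\newcommand{\kk}{\Bbbk}
\newcommand{\Si}{\mathfrak S}
\newcommand{\EZig}{{\mathsf Z}}
\newcommand{\scrT}{\mathscr T}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bka}{{\boldsymbol\kappa}}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sfs}{\mathsf s}
\newcommand{\za}{\mathsf a}
\newcommand{\zc}{\mathsf c}

\begin{document}

\title[Quantum Ringel Duality]{{\bf Ringel Duality for Quantum Extended Zigzag Schur Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
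We construct a flat two-parameter deformation $T^{\EZig}_{q,t}(n,d)$ of the extended zigzag Schur algebra, in which $q$-Schur algebras replace the classical ones. For $d\leq n$ we prove that it is quasi-hereditary with Ringel dual $T^{\EZig}_{q^{-1},t}(n,d)$, over any commutative Noetherian ring. Over a field we determine exactly when it is Ringel self-dual. The case $(q,t)=(1,0)$ is a theorem of Kleshchev and Weinschelbaum.
\end{abstract}

\maketitle

\section{Introduction}

For $d\leq n$, the Schur algebra $S(n,d)$ is Ringel self-dual. This is due to Donkin \cite{Do1}, who later established the same property for the $q$-Schur algebra $S_q(n,d)$, see \cite[\S4.1]{Do3}.

Let $\EZig$ be the extended zigzag superalgebra with vertex set $I=\{0,\dots,\ell\}$, where $\ell\geq1$. Kleshchev and Muth \cite{KM1,KM2} introduced the {\em extended zigzag Schur algebra} $T^\EZig(n,d)$ as a model for RoCK blocks of Schur algebras, and showed that it is quasi-hereditary for $d\leq n$. Kleshchev and Weinschelbaum \cite[Main Theorem]{KW} then obtained the analogue of Donkin's first theorem: over a field, $T^\EZig(n,d)$ is Ringel self-dual for $d\leq n$.

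The degree zero part of $T^\EZig(n,d)$ is a sum of tensor products of classical Schur algebras, so their theorem lives at $q=1$. We extend it to all $q$. For a commutative ring $\kk$ and parameters $q\in\kk^\times$, $t\in\kk$, we define in \S\ref{SSFinite} a $\kk$-algebra $T^\EZig_{q,t}(n,d)$. The parameter $q$ turns the Schur algebras into $q$-Schur algebras, and $t$ deforms the zigzag relation.

Let $\La^I_+(n,d)$ be the set of $I$-multipartitions of $d$ with at most $n$ rows in each component. For $\bla=(\la^{(0)},\dots,\la^{(\ell)})$, reverse the components and conjugate them:
$$
\bla^\dagger:=\big((\la^{(\ell)})',\dots,(\la^{(0)})'\big).
$$

\begin{MainTheorem}\label{TA}
Let $\kk$ be a commutative Noetherian ring, $q\in\kk^\times$ and $t\in\kk$.
\begin{enumerate}[{\rm (i)}]
\item $T^\EZig_{q,t}(n,d)$ is a projective $\kk$-module of rank $\dim T^\EZig(n,d)$, and $T^\EZig_{1,0}(n,d)\cong T^\EZig(n,d)$.
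\item If $d\leq n$, then $T^\EZig_{q,t}(n,d)$ is split quasi-hereditary with poset $\La^I_+(n,d)$, and it has a full tilting module $\scrT(n,d)$ with
$$\End_{T^\EZig_{q,t}(n,d)}(\scrT(n,d))^\op\cong T^\EZig_{q^{-1},t}(n,d).$$
\item If moreover $\kk$ is a field, then $\Hom(\scrT(n,d),\nabla_{q,t}(\bla))\cong\De_{q^{-1},t}(\bla^\dagger)$. In particular, the indecomposable tilting modules satisfy
$$(\Tilt_{q,t}(\bla):\De_{q,t}(\bmu))=[\De_{q^{-1},t}(\bmu^\dagger):L_{q^{-1},t}(\bla^\dagger)].$$
\end{enumerate}
\end{MainTheorem}

Taking $\kk$ to be a field and $(q,t)=(1,0)$, we recover the theorem of \cite{KW}, which is not used in the proof. Self-duality turns out to survive at all but finitely many points $(q,t)$, and we find the exceptions.

\begin{MainTheorem}\label{TB}
Let $\kk$ be a field and $d\leq n$. Then $T^\EZig_{q,t}(n,d)$ is Ringel self-dual, unless
$$t=0,\qquad \ell\geq2,\qquad\text{and\ \ $q$ has multiplicative order $e$ with $3\leq e\leq d$}.$$
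In these exceptional cases it is not Morita equivalent to its Ringel dual.
\end{MainTheorem}

The exceptions have no counterpart for $q$-Schur algebras. They come from part (i) of the next theorem, which also shows that the deformation is non-trivial even for generic $q$. Part (ii) shows that at $t=0$, and so in \cite{KW}, the range $d\leq n$ cannot be enlarged. We make no claim about quasi-heredity when $t\neq0$ and $d>n$.

\begin{MainTheorem}\label{TC}
Let $\kk$ be a field and $q,q'\in\kk^\times$.
\begin{enumerate}[{\rm (i)}]
\item Let $\ell\geq2$ and $2\leq d\leq n$. Then $T^\EZig_{q,0}(n,d)$ and $T^\EZig_{q',0}(n,d)$ are Morita equivalent if and only if either $q'=q$, or $q'=q^{-1}$ and $[d]_q!\neq0$.
\item If $d>n$, then $T^\EZig_{q,0}(n,d)$ has infinite global dimension, so it is not quasi-hereditary.
\end{enumerate}
\end{MainTheorem}

In \cite{KW} the tilting module is assembled from tensor products of modified divided powers. This relies on a coproduct, which we do not have for $q\neq1$. Instead we cut our algebra out of an infinite one, attached to the quiver with vertex set $\Z$, whose projective modules are tilting. This idea is due to Turner \cite[Theorem 175, Remark 177]{Tu}, who used it to show that his algebras $\mathcal Q_p(n,d)$ are Ringel self-dual; see also Miemietz and Turner \cite{MT}. Their infinite algebras are symmetric by construction. Ours is defined by generators, in the spirit of \cite{EK} and \cite[Theorem 2]{KM1}, and we deduce the tilting property from two opposite triangular decompositions. For the use of triangular decompositions in highest weight theory, see \cite{BS}.

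Our generalization is in a different direction from the conjecture stated in \cite{KW}, which varies $\EZig$ and keeps the symmetric group. Other deformations of wreath products, built around an undeformed tensor power of the base algebra, are studied in \cite{RS,LNX}.

Section~\ref{SPrelim} collects standard material. In Section~\ref{SH} we deform the zigzag wreath product. Section~\ref{SU} constructs the algebras $T^\EZig_{q,t}(n,d)$ and their quasi-hereditary structure. Theorem~\ref{TA} is proved in Section~\ref{SRingel}, and Theorems~\ref{TB} and~\ref{TC} in Section~\ref{SSelf}.

\section{Preliminaries}\label{SPrelim}

\subsection{General notation}
We fix $\ell,n,d\geq1$. We write $[r,s]$ for an interval of integers, $[m]=[m]_q:=1+q+\dots+q^{m-1}$, and $[m]!:=[1]\cdots[m]$. Our algebras are first constructed over
$$R:=\Z[q^{\pm1},t],$$
and then specialized along a homomorphism $R\to\kk$. Let $R':=R[1/[d]!]$, and let $\K$ be the fraction field of $R$. The letter $\F$ denotes any field which is an $R$-algebra. A ring homomorphism of $R$-algebras is {\em semilinear} if it is linear with respect to the involution $q\mapsto q^{-1}$, $t\mapsto t$.

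Some of our algebras have no identity, but have a distinguished family of orthogonal idempotents. A module is then assumed to be the direct sum of the corresponding weight spaces. A generator such as $g_r$ below stands for the family of its products with these idempotents. Modules over a field are finite dimensional, and Morita equivalences are linear.

\subsection{Quasi-hereditary algebras}\label{SSQH}
Let $A$ be a split quasi-hereditary algebra over a field. We write $L(\la)$, $P(\la)$, $\De(\la)$, $\nabla(\la)$, $\Tilt(\la)$ for its simple, indecomposable projective, standard, costandard and indecomposable tilting modules. For (Q1)--(Q3) below, see \cite[Appendix]{Do3} and \cite{Ri}.

\begin{enumerate}[(Q1)]
\item $A$ has finite global dimension. A module $N$ has a costandard filtration if and only if $\Ext^1_A(\De(\la),N)=0$ for all $\la$. If so, and $M$ has a standard filtration, then $\Ext^{>0}_A(M,N)=0$ and $\dim\Hom_A(M,N)=\sum_\la(M:\De(\la))(N:\nabla(\la))$. Dually, for a right module $M'$ with a standard filtration, $\Tor^A_{>0}(M',M)=0$ and $\dim M'\otimes_AM$ is given by the analogous sum.

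\item A full tilting module $\scrT$ is faithful. The Ringel dual $\End_A(\scrT)^\op$ is quasi-hereditary for the opposite order, with standard modules $\De'(\la)=\Hom_A(\scrT,\nabla(\la))$, and $(\Tilt(\la):\De(\mu))=[\De'(\mu):L'(\la)]$.

\item Let $f\in A$ be an idempotent such that $\Omega=\{\la\mid fL(\la)\neq0\}$ is upward closed. Then $fAf$ is quasi-hereditary with standard modules $f\De(\la)$ and costandard modules $f\nabla(\la)$, $\la\in\Omega$; these modules vanish for $\la\notin\Omega$. For tilting modules $M,N$, the map $\Hom_A(M,N)\to\Hom_{fAf}(fM,fN)$ is surjective.

\item If $A$ has a duality fixing the simple modules, then all quasi-hereditary structures on $A$ have the same standard modules \cite[Theorem 2.1.1]{Co}.
\end{enumerate}

Now let $A$ be an algebra over a commutative Noetherian ring $\kk$. Assume that $A$ and the modules considered are finitely generated and projective over $\kk$. By \cite[Theorem 4.15, Proposition 4.30]{Ro}:

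\begin{enumerate}[(Q1)]
\setcounter{enumi}{4}
\item $A$ is split quasi-hereditary with a given poset of standard modules if and only if this holds modulo every maximal ideal of $\kk$. The property of being a tilting module is detected in the same way. For tilting modules $M,N$, the $\kk$-module $\Hom_A(M,N)$ is projective and commutes with base change.
\end{enumerate}

A tilting module over $\kk$ is called {\em full} if it is full modulo every maximal ideal.

\subsection{Colored Hecke algebras}
We refer to integers as {\em colors} and to elements $\bi=i_1\cdots i_d\in\Z^d$ as {\em words}. Let $H^0=H^0(d)$ be the $R$-algebra with orthogonal idempotents $e(\bi)$, $\bi\in\Z^d$, and generators $g_1,\dots,g_{d-1}$, subject to the braid relations and
$$
g_re(\bi)=e(s_r\bi)g_r,\qquad g_r^2=q+(q-1)\theta_rg_r,\qquad\text{where}\quad\theta_r:=\sum_{i_r=i_{r+1}}e(\bi).
$$
Thus
\begin{equation}\label{EInv}
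qg_r^{-1}=g_r-(q-1)\theta_r.
\end{equation}
This is a Yokonuma--Hecke algebra. It has basis $\{g_we(\bi)\mid w\in\Si_d,\ \bi\in\Z^d\}$, and it is a direct sum of matrix algebras over the Hecke algebras of the Young subgroups $\prod_i\Si_{d_i}$, cf.\ \cite{JP}. The isomorphism sends $g_re(\bi)$ to a matrix unit multiplied by a Hecke generator, by $1$, or by $q$, according as $i_r=i_{r+1}$, $i_r<i_{r+1}$ or $i_r>i_{r+1}$.

\subsection{\boldmath Colored $q$-Schur algebras}\label{SSU0}
A {\em colored composition} $\bc$ of $d$ is a sequence of positive integers $c_1,\dots,c_m$ with sum $d$, each carrying a color. Let $\bi^\bc$ be the word in which the color of the $r$th part is repeated $c_r$ times. We call $\bc$ {\em thin} if all $c_r=1$, and identify thin compositions with words. Juxtaposition denotes concatenation, and $\bc^\pm$ is obtained from $\bc$ by adding $\pm1$ to all colors. A sum over $\al+\be=\bc$ runs over all decompositions $c_r=\al_r+\be_r$ into non-negative integers. We view $\al$ and $\be$ as colored compositions by discarding zero parts.

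The {\em content} $\|\bc\|$ is the weakly increasing rearrangement of $\bi^\bc$. Contents are ordered componentwise. Put $[\bc]!:=\prod_r[c_r]!$ and
$$
x_\bc:=\sum_{w\in\Si_\bc}g_we(\bi^\bc),\qquad
y_\bc:=\sum_{w\in\Si_\bc}(-q)^{-l(w)}g_we(\bi^\bc),\qquad
f_\bc:=\frac{x_\bc}{[\bc]!}.
$$
The element $f_\bc$ is an idempotent in $H^0_{R'}$. Define $U^0=U^0(d):=\bigoplus_{\bc,\bc'}1_\bc U^01_{\bc'}$ by
$$
1_\bc U^01_{\bc'}:=\Hom_{H^0}(x_{\bc'}H^0,x_\bc H^0)=\{h\in f_\bc H^0_{R'}f_{\bc'}\mid[\bc']!\,h\in H^0\},
$$
where $h$ acts by left multiplication. Permuting the parts of $\bc$ replaces $1_\bc$ by an isomorphic idempotent. Concatenation gives maps $U^0(k)\otimes U^0(d-k)\to U^0(d)$, which we also denote by $\otimes$.

For a content $\ga$, the idempotent $1_\ga:=\sum_{\|\bc\|=\ga}1_\bc$ is central in $U^0$. If the color $i$ occurs $d_i$ times in $\ga$, then $U^01_\ga$ is Morita equivalent to $\bigotimes_iS_q(d_i,d_i)$. So over $\F$ the algebra $U^0$ is a direct sum of quasi-hereditary algebras. Its modules $L^0(\bla)$, $P^0(\bla)$, $\De^0(\bla)$ are labeled by the multipartitions $\bla=(\la^{(i)})_{i\in\Z}$ of $d$. The content $\|\bla\|$ has $|\la^{(i)}|$ entries equal to $i$. As in \cite{KM2}, we write $\bla\leq\bmu$ if $\|\bla\|<\|\bmu\|$, or if $\|\bla\|=\|\bmu\|$ and $\la^{(i)}\unlhd\mu^{(i)}$ for all $i$.

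Characters are symmetric functions in alphabets $z_i$, one for each color. We have $\ch\De^0(\bla)=\sfs_\bla:=\prod_i\sfs_{\la^{(i)}}(z_i)$. Let $\sh_\bc$ and $\se_\bc$ be the products of complete and of elementary symmetric functions given by $\bc$. Then $\dim1_\bc M=\langle\sh_\bc,\ch M\rangle$, where the $\sfs_\bla$ are orthonormal.

For colored compositions $\al,\be$ of total size $d$, view $y_\al$ as an element of $1_{\bi^\al}U^0(|\al|)1_{\bi^\al}$, and put
$$
M(\al,\be):=U^0(y_\al\otimes1_\be),\qquad M^\op(\al,\be):=(y_\al\otimes1_\be)U^0.
$$

\begin{Lemma}\label{LM}
The module $M(\al,\be)$ is free over $R$. After extending scalars to $\F$:
\begin{enumerate}[{\rm (i)}]
\item it has a standard filtration and character $\se_\al\sh_\be$;
\item it has a costandard filtration if $\be=\varnothing$;
\item each of its non-zero submodules has a non-zero thin weight space.
\end{enumerate}
The same holds for the right module $M^\op(\al,\be)$.
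\end{Lemma}

\begin{proof}
We may treat one color at a time. Then $M(\al,\be)$ is the tensor product of the quantum exterior powers of degrees $\al_r$ and the quantum divided powers of degrees $\be_r$ of the natural module $E$. It is a submodule and an $R$-direct summand of $E^{\otimes d}$. Divided powers are standard modules, and exterior powers are both standard and costandard. Tensor products preserve standard and costandard filtrations by \cite{Do2}; see also \cite[\S3.3]{Do3}. This gives (i) and (ii).

The $\bu$-weight space of $E^{\otimes d}$ is $x_\bu H^0$. The inclusion $x_\bu H^0\subseteq e(\bi^\bu)H^0$ is an element of $U^0$. It maps this weight space injectively into a thin one, also over $\F$. This gives (iii).
\end{proof}

If $\al+\be=\bc$ and $|\al|=k$, let $w$ be the shortest element of the corresponding double coset in $\Si_\bc\backslash\Si_d/(\Si_k\times\Si_{d-k})$. Let $\mu_{\al,\be}\in1_\bc U^01_{\al\be}$ be the homomorphism $x_{\al\be}\mapsto x_\bc g_w$.

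\begin{Lemma}\label{LMackey}
\begin{enumerate}[{\rm (i)}]
\item If $\bu,\bu'$ have sizes $k$ and $d-k$, then
$$1_\bc U^01_{\bu\bu'}=\sum_{\al+\be=\bc,\ |\al|=k}\mu_{\al,\be}\,\big(1_\al U^0(k)1_\bu\otimes1_\be U^0(d-k)1_{\bu'}\big).$$
\item Suppose that the first $k\geq1$ parts of $\bc$ and the first part of $\bc'$ are equal to $1$. Then $1_{\bc'}U^01_\bc$ is spanned by elements
$$(1\otimes\phi)\,g_1\cdots g_{r-1}\quad(1\leq r\leq k)\qquad\text{and}\qquad(1\otimes\phi)\,g_1\cdots g_k\,(1^{\otimes k}\otimes\psi),$$
where $\phi\in U^0(d-1)$, $\psi\in U^0(d-k)$, and each $g_j$ is applied to two parts of size $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the Mackey decomposition \cite{DJ}, the restriction of $x_\bc H^0$ to $H^0(k)\otimes H^0(d-k)$ is the direct sum of the submodules generated by the elements $x_\bc g_w$. These are isomorphic to $x_\al H^0(k)\otimes x_\be H^0(d-k)$. Now (i) is Frobenius reciprocity.

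Take $k=1$ in (i) and apply the standard anti-involution of $U^0$. We find that $1_{\bc'}U^01_\bc$ is spanned by elements $(1\otimes\phi)p_r$. Here $p_r=g_1\cdots g_{c_1+\dots+c_{r-1}}f_\bc$ splits a part of size $1$ off the $r$th part and moves it to the front. For $r\leq k$ and $r>k$ these elements have the two forms in (ii).
\end{proof}

\section{Quantum zigzag wreath products}\label{SH}

\subsection{\boldmath The algebra $H$}
We abbreviate $g:=g_1$, $\theta:=\theta_1$, and write $\varepsilon_1,\dots,\varepsilon_d$ for the standard basis of $\Z^d$.

\begin{Definition}
The $R$-algebra $H=H(d)$ is obtained from $H^0$ by adjoining generators $a,b$ with the relations
\begin{gather}
ae(\bi)=e(\bi+\varepsilon_1)a,\quad be(\bi)=e(\bi-\varepsilon_1)b,\quad ag_r=g_ra,\quad bg_r=g_rb\quad(r\geq2),\label{ER1}\\
a^2=b^2=0,\qquad ab+ba=t,\label{ER2}\\
x\cdot g^{-1}yg=-g^{-1}yg\cdot x\qquad\text{for }(x,y)=(a,a),\ (a,b),\ (b,b).\label{ER3}
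\end{gather}
The relations (\ref{ER3}) are omitted if $d=1$. Let $H^+$ (resp.\ $H^-$) be the subalgebra generated by $H^0$ and $a$ (resp.\ $b$).
\end{Definition}

The algebra $H$ is graded with $H^0$ in degree $0$, the generators $a,b$ in degree $1$, and $t$ in degree $2$. Lower indices on $H^\pm$, and later on $U^\pm$, count the number of factors $a$ or $b$.

Suppose that $x^2=0$ and that $x$ shifts the first color, as $a$ and $b$ do. Then $x\theta x=0$, so $xgx=qxg^{-1}x$ by (\ref{EInv}). Hence the following three conditions are equivalent:
\begin{equation}\label{EXX}
x\cdot g^{-1}xg=-g^{-1}xg\cdot x,\qquad x\cdot gxg^{-1}=-gxg^{-1}\cdot x,\qquad g(xgx)g=-q\,xgx.
\end{equation}
The mixed relation in (\ref{ER3}) is equivalent to saying that $b$ anticommutes with $gag^{-1}$. It follows that $H$ has a linear anti-involution $\tau$ and a semilinear involution $\sigma$ given by
\begin{align*}
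\tau&:\ a\leftrightarrow b,\quad g_r\mapsto g_r,\quad e(\bi)\mapsto e(\bi),\\
\sigma&:\ a\leftrightarrow b,\quad g_r\mapsto g_r^{-1},\quad e(\bi)\mapsto e(\bi^*).
\end{align*}
Here $*$ replaces each color $i$ by $\ell-1-i$.

\subsection{A basis theorem}
For $1\leq j\leq d$ put
$$b_j:=(g_1\cdots g_{j-1})^{-1}\,b\,(g_1\cdots g_{j-1}),\qquad a_j:=\tau(b_j).$$
Then $b_je(\bi)=e(\bi-\varepsilon_j)b_j$ and $b_j^2=0$. By the braid relations,
\begin{equation}\label{EBG}
b_jg_j=g_jb_{j+1},\qquad b_jg_r=g_rb_j\quad(r\neq j-1,j).
\end{equation}
The elements $b_1,\dots,b_d$ anticommute. Indeed, for $i<j$, conjugate the relation $b_1b_2=-b_2b_1$ first by $g_2\cdots g_{j-1}$ and then by $g_1\cdots g_{i-1}$. Moreover,
$$g_rb_{r+1}b_r=b_rg_rb_r=qb_rg_r^{-1}b_r=qb_rb_{r+1}g_r^{-1}.$$
So the element $B_k:=b_1\cdots b_k$ satisfies
\begin{equation}\label{EBk}
g_rB_k=B_k(-qg_r^{-1})\qquad(1\leq r<k).
\end{equation}
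For $J\subseteq[1,d]$, let $b_J$ and $a_J$ be the products over $j\in J$ in increasing order.

\begin{Theorem}\label{TBasis}
The elements $b_Jg_wa_Ke(\bi)$ with $J,K\subseteq[1,d]$, $w\in\Si_d$, $\bi\in\Z^d$ form an $R$-basis of $H$. The $b_J$ (resp.\ the $a_J$) form a basis of $H^-$ (resp.\ $H^+$) as a left and as a right $H^0$-module. In particular, $H^-\otimes_{H^0}H^+\cong H$.
\end{Theorem}

\begin{proof}
By (\ref{EBG}) and (\ref{EInv}), we have $\sum_jH^0b_j=\sum_jb_jH^0$. Hence $H^-=\sum_Jb_JH^0=\sum_JH^0b_J$, and similarly for $H^+$. Let $H'$ be the subalgebra generated by the $e(\bi)$ and $g_2,\dots,g_{d-1}$. Then $H^0=H'+H'g^{-1}H'$. Since $ab=t-ba$ and $ag^{-1}b=-g^{-1}bgag^{-1}$, we get $H^+_1H^-_1\subseteq H^-_1H^+_1+H^0$. So $H=H^-H^+$, and the given elements span.

For linear independence we use a colored version of Jimbo's tensor representation \cite{Ji}. Order the set $\Z\times[1,d]$ of {\em labels} lexicographically. For a label $p=(j,s)$, let $V_p$ be the free supermodule with an even basis vector $v_p^+$ of color $j$ and an odd basis vector $v_p^-$ of color $j-1$. Put
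$$bv_p^+=v_p^-,\qquad av_p^-=tv_p^+,\qquad av_p^+=bv_p^-=0.$$
Let $\V$ be the direct sum of those $V_{p_1}\otimes\dots\otimes V_{p_d}$ for which the second coordinates of $p_1,\dots,p_d$ are distinct. Let $a,b$ act on the first factor, and let $e(\bi)$ project onto the tensors with colors $\bi$. Writing $P_r$ for the signed flip of the factors $r$ and $r+1$, let
$$
g_r\ \text{act as}\ \begin{cases}P_r&\text{if }p_r<p_{r+1},\\ qP_r+(q-1)\theta_r&\text{if }p_r>p_{r+1}.\end{cases}
$$
On the span of the permutations of a basis tensor with increasing labels and colors $\bi$, these are the formulas for the regular module $H^0e(\bi)$. So $H^0$ acts on $\V$. The relations (\ref{ER1}) and (\ref{ER2}) are clear.

To check (\ref{ER3}), only the first two factors matter. Fix labels $p=(j,s)<p'=(j',s')$, and put $V:=V_p\otimes V_{p'}$. Identify $V_{p'}\otimes V_p$ with $V$ via $P_1$. For $x\in\{a,b\}$, let $x'=x\otimes1$ and $x''=1\otimes x$ act on $V$ with the Koszul sign, so that $x'y''=-y''x'$. On $V\oplus V$ we have
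$$
g=\begin{pmatrix}0&q\\1&(q-1)\theta\end{pmatrix},\quad
x=\begin{pmatrix}x'&0\\0&x''\end{pmatrix},\quad
g^{-1}yg=\begin{pmatrix}y''&(q-1)(y''\theta-\theta y')\\0&y'\end{pmatrix}.
$$
So it suffices to prove
\begin{equation}\label{ECorner}
x'y''\theta-x'\theta y'+y''\theta x''-\theta y'x''=0.
\end{equation}
There are three cases.
\begin{itemize}
\item If $j'>j+1$, then $\theta=0$.
\item If $j'=j+1$, then $\theta$ is the projection onto $v_p^+\otimes v_{p'}^-$, so $a'\theta=b''\theta=\theta b'=\theta a''=0$. Since $x=a$ or $y=b$, all four terms vanish.
\item If $j'=j$, then $\theta$ is the projection onto the span of $v_p^+\otimes v_{p'}^+$ and $v_p^-\otimes v_{p'}^-$. For $x=y$ the middle terms vanish, and $x'x''\theta=x'x''=\theta x'x''$. For $(x,y)=(a,b)$ the outer terms vanish, and both $a'\theta b'$ and $b''\theta a''$ equal $t$ times the projection onto $v_p^+\otimes v_{p'}^-$.
\end{itemize}
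Thus (\ref{ECorner}) holds, and $\V$ is an $H$-module.

At $q=1$, the element $g_w$ acts by a signed place permutation, and $a_j,b_j$ act as $a,b$ on the $j$th factor. The operators $1,a,b,ba$ are linearly independent over $\Z[t]$ on the span of $v^+_{(i,s)}$ and $v^-_{(i+1,s)}$. The second coordinates of the labels detect $w$. Hence each of our spanning sets acts by linearly independent operators at $q=1$. As $\V$ is free over $R$, a non-trivial relation over $R$ could be divided by a power of $q-1$ to give a non-trivial relation at $q=1$. This proves the theorem, and shows that $\V$ is faithful.
\end{proof}

At $q=1$ the algebra $H$ is therefore the wreath product $H(1)\wr\Si_d$, where $H(1)$ is a superalgebra with $a,b$ odd. If also $t=0$, then $H(1)$ is the zigzag superalgebra with vertex set $\Z$. Its usual generators are
\begin{equation}\label{EArrows}
\za_{i+1,i}=(-1)^iae(i),\qquad\za_{i,i+1}=be(i+1).
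\end{equation}

\section{Quantum zigzag Schur algebras}\label{SU}

\subsection{\boldmath The algebra $U$}
Let $\hat U:=\bigoplus_{\bc,\bc'}f_\bc H_{R'}f_{\bc'}$, an external direct sum with matrix multiplication. It contains $U^0$. Let $\bi,\bj$ be words of length $k$, let $h\in e(\bi)H(k)e(\bj)$, and let $\bu$ be a colored composition of $d-k$. Then we have the element
$$h\otimes1_\bu:=hf_{\bj\bu}\in1_{\bi\bu}\hat U1_{\bj\bu},$$
which we usually abbreviate to $h$. By (\ref{ER1}), such elements commute with the elements $1^{\otimes k}\otimes\psi$ for $\psi\in U^0(d-k)$.

\begin{Definition}
Let $U^+$ (resp.\ $U^-$) be the $R$-subalgebra of $\hat U$ generated by $U^0$ and all $ae(i)\otimes1_\bu$ (resp.\ all $be(i)\otimes1_\bu$). Let $U$ be the subalgebra generated by $U^+$ and $U^-$.
\end{Definition}

Over $R'$, each $1_\bc$ is isomorphic to a summand of $1_{\bi^\bc}$. So $U_{R'}=\hat U$. Truncation to thin weights gives Morita equivalences of $U_{R'}$, $U^\pm_{R'}$, $U^0_{R'}$ with $H_{R'}$, $H^\pm_{R'}$, $H^0_{R'}$.

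We have $\sigma(f_\bc)=f_{\bc^*}$, and $\sigma([\bc]!)$ is a unit multiple of $[\bc]!$. So $\sigma$ induces a semilinear involution of $\hat U$. We extend $\tau$ to $\hat U$ by sending $h\in1_\bc\hat U1_{\bc'}$ to $([\bc']!/[\bc]!)\,\tau(h)$. Both maps preserve $U^0$ and $U$, and interchange $U^+$ and $U^-$.

\subsection{Triangular decompositions}

\begin{Proposition}\label{PHalf}
There are isomorphisms of right, left and right $U^0$-modules
$$
1_\bc U^-_k\cong\bigoplus M^\op(\al^+,\be),\quad
U^+_k1_\bc\cong\bigoplus M(\al^+,\be),\quad
1_\bc U^+_k\cong\bigoplus M^\op(\al^-,\be),
$$
where the sums are over $\al+\be=\bc$ with $|\al|=k$.
\end{Proposition}

\begin{proof}
The second and third isomorphisms follow from the first by applying $\tau$ and $\sigma$.

We claim that $U^-_k=U^0B_kU^0$, where $B_k$ is applied to compositions whose first $k$ parts are equal to $1$. This is clear for $k\leq1$. For the inductive step we expand $bU^0B_k$ using Lemma~\ref{LMackey}(ii). The factor $1\otimes\phi$ commutes with $b$. For $r\leq k$ we have $bg_1\cdots g_{r-1}B_k=g_1\cdots g_{r-1}b_rB_k=0$, while
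$$bg_1\cdots g_k(1^{\otimes k}\otimes\psi)B_k=\pm g_1\cdots g_kB_{k+1}(1^{\otimes k}\otimes\psi).$$
This proves the claim.

For a word $\bj$ of length $k$ we have $1_\al U^0(k)1_\bj=x_\al H^0(k)e(\bj)$. So Lemma~\ref{LMackey}(i) and (\ref{EBk}) give
$$
1_\bc U_k^-=\sum_{\al+\be=\bc,\ |\al|=k}\xi_{\al,\be}\,U^0,\qquad\text{where}\quad\xi_{\al,\be}:=\mu_{\al,\be}\,(x_\al\otimes1_\be)\,B_k
$$
and $x_\al$ is viewed in $1_\al U^0(k)1_{\bi^\al}$. By (\ref{EBk}), $x_\al B_k$ is a unit multiple of $B_ky_{\al^+}$ in $H(k)$. Hence $\xi_{\al,\be}(y_{\al^+}\otimes1_\be)$ is a unit multiple of $[\al]!\,\xi_{\al,\be}$. Since $U$ is torsion-free, the assignment $y_{\al^+}\otimes1_\be\mapsto\xi_{\al,\be}$ defines a surjection
$$\bigoplus_{\al+\be=\bc}M^\op(\al^+,\be)\to1_\bc U^-.$$
Its source is free over $R$, so it suffices to prove injectivity over $\K$. There we may pass to thin weight spaces. For the source, their total dimension is
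$$\sum_{\al+\be=\bc}\frac{d!}{\prod_r\al_r!\,\be_r!}=\frac{2^d\,d!}{\prod_rc_r!}.$$
By Theorem~\ref{TBasis}, this is also $\dim f_\bc H^-_\K$.
\end{proof}

In particular, $1_{\bc'}U^+1_\bc$ and $1_\bc U^-1_{\bc'}$ vanish unless
\begin{equation}\label{ESupport}
\|\bc\|\leq\|\bc'\|\leq\|\bc^+\|.
\end{equation}

\begin{Theorem}\label{TTri}
Multiplication induces isomorphisms
$$U^-\otimes_{U^0}U^+\cong U\cong U^+\otimes_{U^0}U^-.$$
Each $1_\bc U1_{\bc'}$ is a finitely generated projective $R$-module.
\end{Theorem}

\begin{proof}
By Lemma~\ref{LMackey}(ii) with $k=1$, the space $aU^0b$ is spanned by elements $(1\otimes\phi)\,ab$ and $(1\otimes\phi)\,agb\,(1\otimes\psi)$. Here $agb$ is applied to two parts of size $1$. By the relations of $H$, these elements lie in $U^-_1U^+_1+U^0$. Hence $U=U^-U^+$.

Put $N:=1_\bc U^-\otimes_{U^0}U^+1_{\bc'}$, a finitely generated $R$-module. By Proposition~\ref{PHalf}, Lemma~\ref{LM}(i) and (Q1), the dimension of $\F\otimes_RN$ is the same for all fields $\F$. As $R$ is a Noetherian domain, $N$ is projective, and in particular torsion-free. Over $R'$, the multiplication map $N\to1_\bc U1_{\bc'}$ becomes
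$$f_\bc H^-_{R'}\otimes_{H^0_{R'}}H^+_{R'}f_{\bc'}\to f_\bc H_{R'}f_{\bc'},$$
which is bijective by Theorem~\ref{TBasis}. So it is injective over $R$. The second isomorphism follows by applying $\sigma$.
\end{proof}

\subsection{\boldmath The algebra $T^\EZig_{q,t}(n,d)$}\label{SSFinite}
For $s\in\Z$, let $\mathcal J_s$ be the ideal of $U$ generated by all $1_\ga$ such that $\ga$ has an entry greater than $s$. These contents form an upward closed set. By Theorem~\ref{TTri} and (\ref{ESupport}), for such $\ga$ we have
$$U1_\ga U=U^-U^+1_\ga U\subseteq\sum_{\ga'\geq\ga}U^-1_{\ga'}U^-U^+\subseteq\sum_{\ga''\geq\ga}U^-1_{\ga''}U^+.$$
So $\mathcal J_s$ is the sum of the corresponding direct summands $U^-1_\ga\otimes_{U^0}1_\ga U^+$ of $U$.

Let $1_{[r,s]}$ be the sum of the $1_\bc$ with all colors in $[r,s]$. Put
$$U[r,s]:=1_{[r,s]}(U/\mathcal J_s)1_{[r,s]},\qquad U^\bullet[r,s]:=1_{[r,s]}U^\bullet1_{[r,s]}\quad(\bullet=0,+,-).$$
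Then $U[r,s]$ is finitely generated and projective over $R$, and
\begin{equation}\label{ETriFin}
U[r,s]\cong U^-[r,s]\otimes_{U^0[r,s]}U^+[r,s].
\end{equation}
The subquotient $H[r,s]$ of $H$ is defined in the same way. From now on we write
$$A:=U[0,\ell],$$
and $A_{q,t}$ for its specialization to $\kk$.

Let $\La^I(n,d)$ be the set of $I$-tuples of compositions with $n$ non-negative parts and total size $d$. For $\bla\in\La^I(n,d)$, let $\bc(\bla)$ list the non-zero parts of $\la^{(0)},\dots,\la^{(\ell)}$ in order, those of $\la^{(i)}$ having color $i$.

\begin{Definition}
The {\em quantum extended zigzag Schur algebra} is
$$T^\EZig_{q,t}(n,d):=\bigoplus_{\bla,\bmu\in\La^I(n,d)}1_{\bc(\bla)}A_{q,t}1_{\bc(\bmu)},$$
with matrix multiplication.
\end{Definition}

If $d\leq n$, then every $1_\bc\in A$ is isomorphic to some $1_{\bc(\bla)}$. In this case $T^\EZig_{q,t}(n,d)$ is Morita equivalent to $A_{q,t}$.

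\begin{Proposition}\label{PClassical}
We have $T^\EZig_{1,0}(n,d)\cong T^\EZig(n,d)$.
\end{Proposition}

\begin{proof}
Both algebras are obtained by base change from $\Z$, so let $\kk=\Z$. For $n<d$, both are obtained from the case $n=d$ by the same idempotent truncation. So let $n\geq d$.

Let $\mathfrak a\subseteq\EZig$ be the span of the vertex idempotents $e_i$. For $\xi\in M_n(\EZig)$ put $\partial(\xi):=\sum_k1^{\otimes(k-1)}\otimes\xi\otimes1^{\otimes(d-k)}$. By \cite[Theorem 2]{KM1}, $T^\EZig(n,d)$ is the subring of $S:=(M_n(\EZig_\Q)^{\otimes d})^{\Si_d}$ generated by $S^{\mathfrak a}:=(M_n(\mathfrak a)^{\otimes d})^{\Si_d}$ and the $\partial(\xi)$. The map $\partial$ preserves supercommutators. Writing $\zc_i$ for the cycle of length two at $i$, so that $\zc_\ell=0$, we have
$$[\za_{i,i+1}E_{r,1},\,\za_{i+1,i}E_{1,s}]=\zc_iE_{r,s}+\delta_{r,s}\,\zc_{i+1}E_{1,1}.$$
So $T^\EZig(n,d)$ is generated by $S^{\mathfrak a}$ and the $\partial(xE_{r,s})$ with $x$ an arrow.

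The algebra $S$ is the endomorphism algebra of the right $\EZig_\Q\wr\Si_d$-module $(\EZig_\Q^{\oplus n})^{\otimes d}$. The weight decomposition of this module is
$$\bigoplus_{\bla\in\La^I(n,d)}x_{\bc(\bla)}(\EZig_\Q\wr\Si_d),$$
where $x_{\bc(\bla)}$ corresponds to the ordered pure tensor of idempotents of weight $\bla$, cf.\ \cite[\S5]{EK}. By (\ref{EArrows}), $\EZig\wr\Si_d$ is the specialization of $H[0,\ell]$. Therefore $S\cong\Q\otimes T^\EZig_{1,0}(n,d)$, and $S^{\mathfrak a}$ corresponds to the degree zero part of $T^\EZig_{1,0}(n,d)$. The ring $T^\EZig_{1,0}(n,d)$ is torsion-free. By (\ref{ETriFin}), it is the subring of $S$ generated by $S^{\mathfrak a}$ and the elements $x\otimes1_\bu$ with $x$ an arrow, composed with permutations of the parts.

It remains to compare generators. Let $x\in e_i\EZig e_j$ be an arrow. A non-zero weight component of $\partial(xE_{r,s})$ is determined by the weight $\bnu\in\La^I(n,d-1)$ of the $d-1$ untouched factors. If $\nu^{(i)}_r=\nu^{(j)}_s=0$, then this component is $x\otimes1_{\bc(\bnu)}$, up to permutations of the parts. Since $n\geq d$, every generator $x\otimes1_\bu$ arises in this way. For general $r,s$, choose $r',s'$ with $\nu^{(i)}_{r'}=\nu^{(j)}_{s'}=0$. On the weight space in question,
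$$\partial(xE_{r,s})=\partial(e_iE_{r,r'})\,\partial(xE_{r',s'})\,\partial(e_jE_{s',s}).$$
Hence the two subrings coincide.
\end{proof}

Since $A$ is projective over the domain $R$, this proves Theorem~\ref{TA}(i).

\subsection{Quasi-hereditary structure}
In this subsection we work over $\F$. Let $B=U[r,s]$ and $B^\bullet=U^\bullet[r,s]$. Let $\La[r,s]$ be the poset of multipartitions of $d$ with all colors in $[r,s]$. We regard $B^0$-modules as $B^+$-modules killed by $B^+_{>0}$. For $\bla\in\La[r,s]$ define
$$\De(\bla):=B\otimes_{B^+}\De^0(\bla)=B^-\otimes_{B^0}\De^0(\bla).$$
Put
$$m_{\bc,\bla}:=\sum_{\al+\be=\bc}\langle\se_{\al^+}\sh_\be,\sfs_\bla\rangle.$$

\begin{Proposition}\label{PQH}
The algebra $B$ is split quasi-hereditary with poset $\La[r,s]$ and standard modules $\De(\bla)$. The duality induced by $\tau$ fixes its simple modules. For $\bc$ with colors in $[r,s]$,
$$\dim1_\bc\De(\bla)=m_{\bc,\bla}=(B1_\bc:\De(\bla)).$$
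\end{Proposition}

\begin{proof}
The module $\De(\bla)$ is generated by $1_{\|\bla\|}\De(\bla)=\De^0(\bla)$, and all its other contents are smaller. So it has a simple head $L(\bla)$, with $1_{\|\bla\|}L(\bla)=L^0(\bla)$ and $\End_B(L(\bla))=\F$. In any simple $B$-module, a maximal content space is killed by $B^+_{>0}$. Hence the $L(\bla)$ are all the simple modules. It also follows that the remaining composition factors of $\De(\bla)$ have labels $<\bla$. The characters of the $L(\bla)$ are unitriangular with respect to the $\sfs_\bla$. So characters determine composition factors, and the duality fixes each $L(\bla)$.

Consider the projective module $B\otimes_{B^0}P^0(\bla)=B\otimes_{B^+}N$, where $N:=B^+\otimes_{B^0}P^0(\bla)$. By Proposition~\ref{PHalf}, each graded piece of $N$ has a standard filtration over $B^0$. So the $B^+$-module $N$ has a filtration with top factor $\De^0(\bla)$ and other factors $\De^0(\bmu)$, $\bmu>\bla$. The right $B^0$-module $B^-$ has a standard filtration as well. By (Q1), the functor $B\otimes_{B^+}-=B^-\otimes_{B^0}-$ turns the filtration of $N$ into a filtration with top factor $\De(\bla)$ and other factors $\De(\bmu)$, $\bmu>\bla$. Thus $B$ is quasi-hereditary.

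Finally, $1_\bc\De(\bla)=1_\bc U^-\otimes_{U^0}\De^0(\bla)$ and $(B1_\bc:\De(\bla))=(U^+1_\bc:\De^0(\bla))$. So the formulas follow from Proposition~\ref{PHalf} and Lemma~\ref{LM}(i).
\end{proof}

Let $\sfs_\la(z|z'):=\sum_{\mu,\nu}c^\la_{\mu,\nu}\,\sfs_\mu(z)\sfs_{\nu'}(z')$ be the hook Schur function. For $B=A$, the first formula of the proposition says that
\begin{equation}\label{EChar}
\ch\De(\bla)=\sfs_{\la^{(0)}}(z_0)\prod_{i=1}^\ell\sfs_{\la^{(i)}}(z_i|z_{i-1}).
\end{equation}

\section{Ringel duality}\label{SRingel}

\subsection{A vanishing result}
We continue to work over $\F$.

\begin{Lemma}\label{LVanish}
If the $U^0$-module $N$ has a standard filtration, then
$$\Ext^j_{U^+}(\De^0(\bla),U^+\otimes_{U^0}N)=0$$
for all $\bla$ and all $j>0$.
\end{Lemma}

\begin{proof}
Restriction from $U^+$ to $U^0$ has the right adjoint
$$\Coind Y:=\bigoplus_\bu\Hom_{U^0}(U^+1_\bu,Y).$$
Take $Y:=U^+_d1_\bc\cong M(\bc^+,\varnothing)$, which has a costandard filtration. We claim that the map $\Phi:U^+1_\bc\to\Coind Y$ adjoint to the projection onto $Y$ is an isomorphism.

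Over $R$, the sum of the thin weight spaces of $U^+1_\bc$ is
$$H^+f_\bc=\bigoplus_Ja_JH^0f_\bc.$$
Indeed, it clearly contains $H^+f_\bc$. Conversely, every $h\in1_{\bc'}U^+1_\bc$ maps $x_\bc H^+$ into $x_{\bc'}H^+$, because the generators do. For thin $\bc'$ this gives $hx_\bc\in H^+\cap H^+_{R'}x_\bc=H^+x_\bc$. The displayed decomposition is preserved by extension of scalars to $\F$.

The kernel of $\Phi$ is a graded $U^+$-submodule which meets $Y$ trivially. Suppose that it is non-zero. By Proposition~\ref{PHalf} and Lemma~\ref{LM}(iii), it contains a non-zero element $v=\sum_{|J|=k}a_Jv_J$ of thin weight, with each $v_J$ of degree zero. Choose $J$ with $v_J\neq0$, and let $K$ be its complement in $[1,d]$. Then $a_Kv=\pm a_{[1,d]}v_J$ is a non-zero element of $Y$, a contradiction. So $\Phi$ is injective over every field.

By Proposition~\ref{PHalf} and (Q1), the dimensions of the source and target of $\Phi$ do not depend on the field. So it suffices to prove surjectivity over $\K$, where we may pass to thin weight spaces. By Theorem~\ref{TBasis}, their total dimension is $2^d\dim H^0_\K f_\bc$ on both sides. This proves the claim.

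The functor $\Coind$ preserves injectives. Its higher derived functors vanish on $Y$ by (Q1), since each $U^+1_\bu$ has a standard filtration. Hence
$$\Ext^j_{U^+}(\De^0(\bla),U^+1_\bc)\cong\Ext^j_{U^0}(\De^0(\bla),Y)=0\qquad(j>0).$$
This proves the lemma for projective $N$. In general, $N$ has a finite projective resolution. It remains exact under $U^+\otimes_{U^0}-$, by (Q1) and the third isomorphism of Proposition~\ref{PHalf}. The lemma follows by dimension shifting.
\end{proof}

\subsection{A full tilting module}
Over $R$, put
$$f:=1_{[0,\ell]},\qquad f':=\sigma(f)=1_{[-1,\ell-1]},\qquad\scrT:=fUf'.$$
By (\ref{ESupport}), all colors occurring in weights of the left module $Uf'$ lie in $[-2,\ell]$. So $\mathcal J_\ell Uf'=0$, and $\scrT$ is a left $A$-module. Applying $\sigma\tau$ gives $fU\sigma(\mathcal J_\ell)=0$. Hence $v\cdot h:=v\sigma(h)$ defines a right action of $A$ on $\scrT$. Since $\sigma$ is semilinear, the specialization of $\scrT$ is an $(A_{q,t},A_{q^{-1},t})$-bimodule.

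\begin{Theorem}\label{TRingel}
Over $\F$, the $A_{q,t}$-module $\scrT$ is a full tilting module, and the right action gives an isomorphism $A_{q^{-1},t}\cong\End_{A_{q,t}}(\scrT)^\op$. Moreover, $\Hom_{A_{q,t}}(\scrT,\nabla(\bla))\cong\De(\bla^\dagger)$.
\end{Theorem}

\begin{proof}
Let $B:=U[-2,\ell]$. Then $Uf'=Bf'$ is a projective $B$-module, so it has a standard filtration. By adjunction, an extension of $\De(\bla)=B\otimes_{B^+}\De^0(\bla)$ splits as soon as its pull-back to $\De^0(\bla)$ splits over $B^+$. Moreover, $B^+$ is a quotient of $U^+$ by (\ref{ESupport}). So we have an injection
$$\Ext^1_B(\De(\bla),Uf')\hookrightarrow\Ext^1_{U^+}(\De^0(\bla),Uf').$$
By the second triangular decomposition, $Uf'\cong U^+\otimes_{U^0}U^-f'$. The $U^0$-module $U^-f'=\tau(f'U^+)$ has a standard filtration by Proposition~\ref{PHalf}. So the group on the right vanishes by Lemma~\ref{LVanish}. By (Q1), $Uf'$ is a tilting $B$-module.

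We have $fBf=A$, and $fL(\bla)\neq0$ exactly when $\bla$ lies in the upward closed subset $\La[0,\ell]$ of $\La[-2,\ell]$. By (Q3), $\scrT$ is a tilting $A$-module, and
\begin{equation}\label{ETMult}
(\scrT1_\bc:\De(\bla))=m_{\bc,\bla}
\end{equation}
for $\bc$ with colors in $[-1,\ell-1]$. Given $\bla\in\La[0,\ell]$, let the parts of $\bc$ of color $i-1$ be the column lengths of $\la^{(i)}$. Then $\bla$ is the largest label occurring in (\ref{ETMult}), so $\Tilt(\bla)$ is a summand of $\scrT$. Thus $\scrT$ is full.

By (Q3), the map $f'Bf'=\End_B(Uf')^\op\to\End_A(\scrT)^\op$ is surjective. So $A_{q^{-1},t}\to\End_{A_{q,t}}(\scrT)^\op$ is surjective. Over $R$, the semilinear anti-automorphism $\sigma\tau$ preserves $\scrT$ and interchanges the left and right actions. Hence the right action is faithful at $(q,t)$ if and only if the left action is faithful at $(q^{-1},t)$. The latter holds by (Q2) and the previous paragraph. So the map is an isomorphism.

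Let $\De'(\bla):=\Hom_{A_{q,t}}(\scrT,\nabla(\bla))$, with simple head $L'(\bla)$. By (\ref{ETMult}) and (Q1), $\dim1_\bc\De'(\bla)=m_{\bc^*,\bla}$. The isometric ring automorphism $\sfs_\la(z_i)\mapsto\sfs_{\la'}(z_{\ell-i})$ sends $\sfs_\bla$ to $\sfs_{\bla^\dagger}$, and $\se_{(\al^*)^+}\sh_{\be^*}$ to $\sh_\al\se_{\be^+}$. Therefore $m_{\bc^*,\bla}=m_{\bc,\bla^\dagger}$. So $\De'(\bla)$ and $\De(\bla^\dagger)$ have the same character, and hence the same composition factors.

The map $\dagger$ reverses the order, so $L'(\bla)\cong L(\bmu^\dagger)$ for some $\bmu\geq\bla$. A permutation of a finite poset which moves every element weakly upwards is the identity. Hence $L'(\bla)\cong L(\bla^\dagger)$ for all $\bla$. The two quasi-hereditary structures on $A_{q^{-1},t}$ thus come from the same order on the simple modules, and $\De'(\bla)\cong\De(\bla^\dagger)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
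Part (i) has been proved. The modules $\De(\bla)$ can be defined over $R$, starting from the integral Weyl modules. Their dimensions over fields are constant by Proposition~\ref{PQH}, so they are projective over $R$. So are $A$ and $\scrT$, by Theorem~\ref{TTri}.

By (Q5), Proposition~\ref{PQH} and Theorem~\ref{TRingel}, the algebra $A_{q,t}$ is split quasi-hereditary over $\kk$, and $\scrT$ is a full tilting module. The map $A_{q^{-1},t}\to\End_{A_{q,t}}(\scrT)^\op$ is a map of finitely generated projective $\kk$-modules which is bijective modulo every maximal ideal. So it is an isomorphism.

For $d\leq n$ we have $\La[0,\ell]=\La^I_+(n,d)$. Put
$$\scrT(n,d):=\bigoplus_{\bla,\bmu\in\La^I(n,d)}1_{\bc(\bla)}\scrT1_{\bc(\bmu)^*}.$$
Now (ii) follows by Morita equivalence, and (iii) follows from Theorem~\ref{TRingel} and (Q2).
\end{proof}

Reducing the grading modulo $2$ makes $\scrT(n,d)$ a bisupermodule. Inserting the Koszul sign into the right action turns Theorem~\ref{TA}(ii) into an isomorphism of superalgebras, which is the form used in \cite{KW}.

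\section{Ringel self-duality}\label{SSelf}

By Theorem~\ref{TA} and (Q4), we must decide when $A_{q,t}$ and $A_{q^{-1},t}$ are Morita equivalent.

\subsection{\boldmath Isomorphisms inverting $q$}

\begin{Lemma}\label{LSign}
If $[d]_q!\neq0$ in $\F$, then $A_{q,t}$ and $A_{q^{-1},t}$ are Morita equivalent.
\end{Lemma}

\begin{proof}
Both algebras are Morita equivalent to the corresponding specializations of $H[0,\ell]$. There is a semilinear automorphism of $H$ which fixes $a$, $b$ and the $e(\bi)$, and sends $g_r$ to $-q^{-1}g_r$.
\end{proof}

This automorphism interchanges the trivial and sign modules of the Hecke algebra. For the remaining cases we need automorphisms which fix the $f_\bc$, namely semilinear automorphisms of the form
\begin{equation}\label{ERho}
\rho:\quad e(\bi)\mapsto e(\bi),\quad g_r\mapsto g_r^{-1},\quad a\mapsto a',\quad b\mapsto b'.
\end{equation}
Such a map preserves $U^0$. We may assume $d\geq2$. Write $\hat x:=gxg^{-1}$. The relations (\ref{ER3}) then require that $a'$ anticommutes with $\hat a'$ and $\hat b'$, and that $b'$ anticommutes with $\hat b'$.

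We use the Jucys--Murphy elements
$$\om':=g_2\cdots g_{d-1}g_{d-1}\cdots g_2,\qquad\om:=g\om'g.$$
They commute with each other and with the $e(\bi)$. Also $\om'$ commutes with $a$ and $b$, the product $\om\om'$ commutes with $g$, and $\om$ commutes with $g_r$ for $r\geq2$. Hence $\om^{\pm1}f_\bc\in1_\bc U^01_\bc$ whenever $c_1=1$.

\begin{Proposition}\label{PT}
If $t\in\kk^\times$, then $A_{q,t}\cong A_{q^{-1},t}$.
\end{Proposition}

\begin{proof}
We work over $R[t^{-1}]$. Put $c:=\om^{-1}b\om$ and $D:=ac+ca$. As $a^2=c^2=0$, the element $D$ commutes with $a$ and $c$.

We first show that $D$ is invertible on the module $\V$ from the proof of Theorem~\ref{TBasis}. Write $\V=\V^+\oplus\V^-$ according to the sign of the first factor, and let $Q$ be the projection onto $\V^+$. Then
$$\ker a=\im a=\V^+,\qquad\ker c=\im c=\om^{-1}\V^-.$$
So it suffices to show that $\V=\V^+\oplus\om^{-1}\V^-$, or equivalently that $Q\om$ is invertible on $\V^+$.

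Write $g_r=g_r^\circ+n_r$, where $n_r$ is $q-1$ times the projection onto the tensors whose factors $r,r+1$ have equal colors and signs $(-,+)$. Factors with equal colors and signs $(+,-)$ have increasing labels. So $g_r^\circ$ interchanges the signs in positions $r$ and $r+1$, and it is invertible. The operator $n_r$ kills tensors with $r$th sign $+$, and its image has $r$th sign $-$. Hence
$$Q\om Q=Qg_1^\circ\cdots g_{d-1}^\circ g_{d-1}^\circ\cdots g_1^\circ Q,$$
which is invertible on $\V^+$.

The module $\V$ is faithful, and each $e(\bi)\V$ is free of finite rank. By the Cayley--Hamilton theorem, $De(\bi)$ has an inverse which is a polynomial in $De(\bi)$. Put
$$a':=a,\qquad b':=tcD^{-1}.$$
These elements satisfy (\ref{ER1}) and (\ref{ER2}), and $b'ac=tc$.

We have $\hat c=(\om')^{-1}g^{-1}bg\,\om'$, so $a$ anticommutes with $\hat c$. It also anticommutes with $\hat a$ by (\ref{EXX}), and therefore with $\hat b'$. Conjugating $b\hat b=-\hat bb$ by $\om\om'$ shows that $\hat c$ anticommutes with $c$. Hence $\hat c$ commutes with $D$.

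It remains to show that $b'$ anticommutes with $\hat b'$. Put $G:=c\hat c$, $G':=b'\hat b'$ and $N:=\hat aa$. By (\ref{EXX}) we have $gGg=-qG$ and $gNg=-qN$, and we need $gG'g=-qG'$. Note that
$$G'=t^2GD^{-1}\hat D^{-1}=t^2D^{-1}(g^{-1}D^{-1}g)G,$$
so $G'=Gu=u'G$ for invertible elements $u,u'$. Next,
$$G'NG=b'(\hat b'\hat a\hat c)ac=t\,b'ac\,\hat c=t^2G.$$
It follows that $GNG'=(u')^{-1}G'NGu=t^2G$. Now $gG'$ is a right multiple of $G$, and $G'g^{-1}$ is a left multiple of $G$. Therefore
$$t^2gG'=G'N\,gG'=-q\,G'g^{-1}NG'=-qt^2G'g^{-1},$$
as required. So (\ref{ERho}) defines a semilinear endomorphism $\rho$ of $H[t^{-1}]$.

Let $h:=\rho^2(b)=t\rho(c)\rho(D)^{-1}$. Since $\rho(c)=\om b'\om^{-1}=tb\,\om D^{-1}\om^{-1}$, we have $bh=0$. Also $ah+ha=t$. So $tb=bah=(t-ab)h=th$, and $\rho^2=1$.

Finally, $b'f_\bc\in U[t^{-1}]$ whenever $c_1=1$, because $D^{-1}e(\bi)$ is a polynomial in $De(\bi)$. Hence $\rho$ induces a semilinear involution of $U[t^{-1}]$ fixing all $1_\bc$. It passes to $A[t^{-1}]$, and we specialize.
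\end{proof}

\begin{Proposition}\label{PL1}
If $\ell=1$, then $A_{q,0}\cong A_{q^{-1},0}$.
\end{Proposition}

\begin{proof}
We work over $R/(t)$. The algebra $H[0,1]$ has the following presentation. The colors are $0$ and $1$, with $ae(\bi)=0$ for $i_1=1$ and $be(\bi)=0$ for $i_1=0$. The relations are those of $H^0$, together with (\ref{ER1}), (\ref{ER3}) and $ab=0$. Indeed, these relations hold in $H[0,1]$. The spanning argument of Theorem~\ref{TBasis} applies to the algebra which they define, and the resulting spanning set maps to a basis of $H[0,1]$.

Put $a':=\om a$ and $b':=b$. Then (\ref{ER1}) holds and $a'b'=0$. We have
$$a'ga'=q\,a'g^{-1}a'=q\,\om\om'\,aga,$$
so $a'$ satisfies (\ref{EXX}). The elements $ag^{-1}bg$ and $agbg^{-1}$ vanish on $e(\bi)$ unless $(i_1,i_2)=(0,1)$, and then $ge(\bi)=qg^{-1}e(\bi)$. Also $agb=qag^{-1}b$, because $ab=0$. So these two elements are equal, and
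$$\hat ba'=gb\om'ga=\om\,g^{-1}bga=-\om\,ag^{-1}bg=-a'\hat b.$$
Thus (\ref{ERho}) defines a semilinear endomorphism $\rho$ of $H[0,1]$. It is surjective, hence bijective. Since $\om^{\pm1}f_\bc\in U^0$ for $c_1=1$, it induces a semilinear automorphism of $A/(t)$.
\end{proof}

\subsection{\boldmath Recovering $q$ when $t=0$}
From now on we work over $\F$ with $t=0$, and write $A_q:=A_{q,0}$. This algebra is graded and generated in degrees $0$ and $1$, with degree zero part $A^0=U^0[0,\ell]$. So $L(\bla)=L^0(\bla)$ and $P(\bla)=A\otimes_{A^0}P^0(\bla)$. We write $\iota_i(\la)$ for the multipartition whose only non-empty component is $\la$, in position $i$.

\begin{Lemma}\label{LProjTilt}
The module $\Tilt(\bmu)$ is projective if and only if $\mu^{(0)}=\varnothing$. In this case $\Tilt(\bmu)\cong P(\bla)$ for some $\bla$ with $\|\bla\|^+=\|\bmu\|$.
\end{Lemma}

\begin{proof}
For $\bka\in\La[0,\ell]$ put
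$$\bka^\sharp:=\big(\varnothing,(\kappa^{(0)})',\dots,(\kappa^{(\ell-2)})',(\kappa^{(\ell-1)})'+\kappa^{(\ell)}\big).$$
By (\ref{EChar}), the character of $\De(\bka^\sharp)$ is a non-negative combination of Schur functions involving $\sfs_\bka$. So $[\De(\bka^\sharp):L(\bka)]\neq0$.

If $\la^{(\ell)}=\varnothing$, then $P(\bla)$ is a summand of $\scrT$, so $P(\bla)\cong\Tilt(\bmu)$ for some $\bmu$. We have $\bmu\geq\bla^\sharp$ by BGG reciprocity, and $\|\bmu\|\leq\|\bla\|^+$ by (\ref{ESupport}). Hence $\|\bmu\|=\|\bla\|^+$. By counting, every $\bmu$ with $\mu^{(0)}=\varnothing$ arises in this way.

Conversely, suppose that $\Tilt(\bmu)\cong P(\bla)$. By Theorem~\ref{TA}(iii), this module has a standard factor $\De(\bnu)$ with $\bnu^\dagger=(\bmu^\dagger)^\sharp$. Then $\nu^{(\ell)}=\varnothing$ and $\bla\leq\bnu$. So $\la^{(\ell)}=\varnothing$, and the previous paragraph applies.
\end{proof}

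Assume now that $\ell,d\geq2$. Let $F$ be an equivalence from $A_q$-modules to $A_{q'}$-modules, with $FL(\bla)\cong L(\pi\bla)$. By (Q4), $F\De(\bla)\cong\De(\pi\bla)$ and $F\Tilt(\bla)\cong\Tilt(\pi\bla)$.

\begin{Lemma}\label{LPi}
The permutation $\pi$ preserves contents. For $i\in\{0,\ell\}$ there is a size-preserving permutation $\pi_i$ of the partitions of size at most $d$ such that $(\pi\bla)^{(i)}=\pi_i(\la^{(i)})$. Either $\pi_i$ fixes all the partitions $(m)$ and $(1^m)$, or it interchanges $(m)$ and $(1^m)$ for all $m$. In the second case $[d]_{q'}!\neq0$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{LProjTilt} and induction on $j$, the permutation $\pi$ preserves each $\La[j,\ell]$. So $F$ commutes with the projection $\pr_j$ of the Grothendieck group which kills the $[L(\bla)]$ with $\bla\notin\La[j,\ell]$. On characters, $\pr_j$ sets $z_0,\dots,z_{j-1}$ equal to zero.

For $\bmu\in\La[j,\ell]$, let $p_j(\bmu,\bla)$ be the coefficient of $[\De(\bla)]$ in $\pr_j[\De(\bmu)]$. We compute it from (\ref{EChar}) by iterating the identity
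$$\sfs_\mu(z)=\sum_{\kappa,\nu}(-1)^{|\kappa|}c^\mu_{\kappa,\nu}\,\sfs_\kappa(z')\,\sfs_\nu(z|z').$$
The result is
$$
p_j(\bmu,\bla)=\begin{cases}\pm c^{\mu^{(j)}}_{\la^{(0)},\dots,\la^{(j)}}&\text{if $\la^{(i)}=\mu^{(i)}$ for all $i>j$},\\0&\text{otherwise.}\end{cases}
$$
This does not depend on $q$, so $p_j(\pi\bmu,\pi\bla)=p_j(\bmu,\bla)$.

Let $j\geq1$, and join $\bmu$ to $\bla$ whenever $p_j(\bmu,\bla)\neq0$. Any two partitions of the same size are connected by moving one node at a time. So, by Pieri's rule, the connected components of this graph are the sets on which $(\la^{(j+1)},\dots,\la^{(\ell)})$ is constant. The size of the component of $\bla$ is a strictly increasing function of $|\la^{(0)}|+\dots+|\la^{(j)}|$. Hence $\pi$ preserves this sum. The case $j=\ell-1\geq1$ also yields $\pi_\ell$.

The case $j=\ell$ shows that $\pi_\ell$ preserves the relation $\la\subseteq\mu$ for $|\mu|=d$. Now $(d)$ and $(1^d)$ are the only partitions of $d$ which contain exactly one partition of $2$. This gives the dichotomy for $\pi_\ell$.

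The module $\De(\iota_\ell((d)))$ is projective, since its label is maximal. So in the second case $\De(\iota_\ell((1^d)))$ is projective over $A_{q'}$. Then the $d$th exterior power is projective over $S_{q'}(d,d)$, so it is a summand of $E^{\otimes d}$. Its thin weight space, the sign module, is thus projective over the Hecke algebra. This forces $[d]_{q'}!\neq0$.

Finally, $F$ induces an equivalence between the Ringel duals. By Theorem~\ref{TRingel}, it acts on labels by $\bla\mapsto(\pi(\bla^\dagger))^\dagger$. Applying the above to this equivalence gives the statements about $\pi_0$. In particular $\pi$ preserves $|\la^{(0)}|$, and hence contents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
(i) The condition is sufficient by Lemma~\ref{LSign}. Conversely, let $F$ and $\pi$ be as above. If $\pi_\ell$ interchanges rows and columns, then $[d]_{q'}!\neq0$. In that case we compose $F$ with the equivalence of Lemma~\ref{LSign}, which replaces $q'$ by its inverse and also interchanges rows and columns. So we may assume that $\pi_\ell$ fixes all $(m)$. By Lemma~\ref{LPi}, it suffices to show that $q'=q$ if $\pi_0$ fixes $(2)$, and that $q'=q^{-1}$ otherwise.

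Define multipartitions $\bnu,\bnu_+,\bnu_-$ as follows. Their $\ell$th component is $(d-2)$, their components in positions $0$ and $1$ are
$$((1),(1)),\qquad((2),\varnothing),\qquad((1^2),\varnothing)$$
respectively, and their other components are empty. Then $\pi$ fixes $\bnu$, and it fixes or interchanges $\bnu_\pm$ according to $\pi_0$. One of $\De(\bnu_\pm)$ has $L(\bnu_\mp)$ as a composition factor if and only if $q=-1$. So $q=-1$ if and only if $q'=-1$, and we may assume that $q,q'\neq-1$.

We have $P(\bnu)=A1_\bc$, where $\bc$ has parts $1,1,d-2$ of colors $0,1,\ell$. Denote by $A_k$ the degree $k$ part of $A$. Consider the contents
$$\ga_0=(0,0,\ell^{d-2}),\qquad\ga_1=(1,1,\ell^{d-2}),\qquad\ga_2=(0,2,\ell^{d-2}),$$
and the subspaces $\mathcal E_k:=1_\bc A_11_{\ga_k}A_11_\bc$ of $\mathcal E:=1_\bc A_21_\bc$. Let $\mathcal E_\pm\subseteq\mathcal E_0$ be spanned by the degree two endomorphisms of $P(\bnu)$ which factor through $P(\bnu_\pm)$.

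In the category of projective modules, $A_{>0}$ is the ideal generated by the morphisms between indecomposables of different contents. Its $k$th power is $A_{\geq k}$. By Lemma~\ref{LPi}, $F$ preserves these ideals. So it induces an isomorphism between the spaces $\mathcal E$ for $q$ and for $q'$. This isomorphism respects $\mathcal E_0,\mathcal E_1,\mathcal E_2$, and it permutes $\mathcal E_\pm$ as $\pi$ permutes $\bnu_\pm$.

Put
$$X:=bga1_\bc\in\mathcal E_1,\qquad Y:=g^{-1}abg1_\bc=-g^{-1}bag1_\bc\in\mathcal E_2.$$
These elements are non-zero in $U$, since $Xx_\bc$ and $Yx_\bc$ are non-zero in $H$ by Theorem~\ref{TBasis}. The spaces $\mathcal E_1$ and $\mathcal E_2$ lie in the summands of the triangular decomposition indexed by $\ga_1$ and $\ga_2$. Both summands survive in $A$, because $\ell\geq2$. So $X,Y\neq0$ in $A$, and $\mathcal E_1\cap\mathcal E_2=0$.

By Lemma~\ref{LMackey}(ii), $\mathcal E_0$ consists of the elements $g^{-1}a\,h\,bg1_\bc$ with $h$ in the Hecke algebra of $\Si_2$. For $h=1$ we get $Y$. For $h=g^{-1}$, the relation (\ref{ER3}) gives $-g^{-2}X=-q^{-1}X$. Hence
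$$\mathcal E_0\cap\mathcal E_1=\F X,\qquad\mathcal E_0\cap\mathcal E_2=\F Y.$$
The idempotents corresponding to $\bnu_+$ and $\bnu_-$ are proportional to $g^{-1}+1$ and $g^{-1}-q^{-1}$. Hence
$$\mathcal E_+=\F(X-qY),\qquad\mathcal E_-=\F(X+Y).$$
The cross-ratio of these four lines in the plane $\mathcal E_0$ is $-q$, and it is inverted when $\mathcal E_+$ and $\mathcal E_-$ are interchanged. So $q'=q$ if $\pi$ fixes $\bnu_\pm$, and $q'=q^{-1}$ otherwise.

(ii) The algebra $T^\EZig_{q,0}(n,d)$ is Morita equivalent to the idempotent truncation of $A_q$ which retains exactly the $L(\bla)$ with $\bla\in\La^I_+(n,d)$. Take the columns of the decomposition matrix of $A_q$ indexed by this set. Let $D_0$ be the submatrix with rows in $\La^I_+(n,d)$, and let $D_1$ consist of the remaining rows. Then $D_0$ is unitriangular. Also $D_1\neq0$, because $d>n$ and $[\De(\iota_1((1^d))):L(\iota_0((d)))]\neq0$ by (\ref{EChar}).

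By BGG reciprocity, the Cartan matrix of the truncation is $C=D_0^{\mathrm t}D_0+D_1^{\mathrm t}D_1$. With $M:=D_1D_0^{-1}\neq0$, we get $\det C=\det(1+M^{\mathrm t}M)>1$. An algebra of finite global dimension has Cartan determinant $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
The conditions $q^2\neq1$ and $[d]_q!=0$ hold together exactly when $q$ has order $e$ with $3\leq e\leq d$. So outside the exceptional cases we have $q=q^{-1}$, or $[d]_q!\neq0$, or $t\neq0$, or $t=0$ and $\ell=1$. Then $A_{q,t}$ and $A_{q^{-1},t}$ are Morita equivalent, either trivially or by Lemma~\ref{LSign}, Proposition~\ref{PT} or Proposition~\ref{PL1}. The equivalence preserves standard modules by (Q4). In the exceptional cases they are not Morita equivalent, by Theorem~\ref{TC}(i). It remains to apply Theorem~\ref{TA}(ii).
\end{proof}

\end{document}
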